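\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}

\title{\textbf{Phylogenetic complexity stabilizes after $O(|G|\log|G|)$ leaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the phylogenetic complexity of a finite abelian group $G\neq 0$ is attained on every claw tree with at least $70|G|\log_2|G|$ leaves, because from that point on all equations come from trees of smaller valency. For the latter property the threshold is optimal up to the logarithm. For groups of bounded exponent we show that the true threshold is of order $|G|$.
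\end{abstract}

\noindent 2020 \emph{Mathematics Subject Classification}. Primary 52B20, Secondary 14M25, 13P25, 11B75.

\section{Introduction}

This article determines, up to a logarithmic factor, the number of leaves after which a group-based model acquires no new equations. Such a model attaches a toric variety $X(G,K)$ to a finite abelian group $G$ and a tree $K$ \cite{SS}. Its equations are obtained from quadrics and from the equations of the claw trees $K_{1,n}$ at the inner vertices of $K$ \cite{SS,Sul}. We therefore study the ideals $I_n=I(X(G,K_{1,n}))$. Throughout, $G$ has order $q\geq 2$ and exponent $E$.

\begin{definition}[{\bf Flows and tables}]
A \emph{flow} is an element of $G^n$ whose coordinates add up to zero. A \emph{table} is a matrix whose rows are flows. Two tables are \emph{compatible} if each column of one is a permutation of the corresponding column of the other.
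\end{definition}

The variables of the ambient polynomial ring are indexed by flows, so a monomial is a table up to the order of its rows. The ideal $I_n$ is spanned by the differences of compatible tables.

\begin{definition}[{\bf Phylogenetic complexity} \cite{SS}]
Write $\phi(G,n)$ for the largest degree of a minimal generator of $I_n$. The \emph{phylogenetic complexity} of $G$ is $\phi(G)=\sup_n\phi(G,n)$.
\end{definition}

Micha{\l}ek and Ventura \cite{MV} proved that $\phi(G)$ is finite, or equivalently that $\phi(G,n)$ is constant for large $n$. The case $G=\ZZ_p$ had been settled in \cite{Mp}. To state what their proof gives, take $S\subset[n]$ with $2\leq|S|\leq n-2$. Let $K_S$ be the tree with two inner vertices, one adjacent to the leaves in $S$ and the other to the remaining leaves. Its ideal $I_S=I(X(G,K_S))\subset I_n$ is spanned by the differences of those compatible tables that also have the same multiset of row sums over $S$. The proof in \cite{MV} shows that
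\begin{equation}\label{eq:sum}
I_n=\sum_{2\leq |S|\leq n-2} I_S
\end{equation}
for large $n$. The number of leaves it requires is defined by a recursion and is at least exponential in $q^3$. Our result is the following.

\begin{theo}[{\bf Theorems \ref{thm:upper} and \ref{thm:lower}}]
There are absolute constants $C$ and $q_0$ such that the following hold for every finite abelian group $G$ of order $q\geq 2$ and exponent $E$.
\begin{enumerate}
\item[(i)] If $n\geq 70\,q\log_2q$, or if $n\geq Cq\log_2E$, then \eqref{eq:sum} holds and $\phi(G,n)=\phi(G)$.
\item[(ii)] If $q\geq q_0$, then \eqref{eq:sum} fails for every $n$ with $4\leq n\leq q/200$.
\end{enumerate}
\end{theo}

Let $N(G)$ be the least $N\geq 4$ such that \eqref{eq:sum} holds for all $n\geq N$. Then $N(G)=q^{1+o(1)}$ uniformly over all abelian groups. For groups of bounded exponent, such as $\ZZ_2^k$, we get $N(G)=\Theta(q)$. The table below places these statements among earlier ones.

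\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Statement & Groups & Leaves & Source\\
\hline
$\phi(G,n)=\phi(G)=q$ & $\ZZ_2,\ \ZZ_3,\ \ZZ_2\times\ZZ_2$ & $n\geq4$ & \cite{SS,Mp,MVK}\\
\hline
\eqref{eq:sum} on a Zariski open set & all & $n\geq 4$ & \cite{CFM}\\
\hline
\eqref{eq:sum} and $\phi(G,n)=\phi(G)$ & all & $n\gg0$ & \cite{MV}\\
\hline
\eqref{eq:sum} and $\phi(G,n)=\phi(G)$ & all & $n\geq 70q\log_2q$ & Theorem \ref{thm:upper}\\
\hline
\eqref{eq:sum} fails & all with $q\geq q_0$ & $4\leq n\leq q/200$ & Theorem \ref{thm:lower}\\
\hline
\end{tabular}
\end{center}

Degree bounds independent of $n$ were known earlier on the level of projective schemes \cite{Mc} and of sets \cite{DE}. Donten-Bury and Micha{\l}ek \cite{DBM} proposed \eqref{eq:sum} for all $n\geq4$, and Micha{\l}ek conjectured that $\phi(G,n)$ is constant for $n\geq 4$ \cite[Conjecture 9.3]{Mc}. We do not settle the second conjecture. Part (ii) shows that an approach to it through \eqref{eq:sum} cannot get below linearly many leaves.

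Section \ref{sec:notation} collects the elementary tools. Part (i) is proved in Section \ref{sec:upper} and part (ii) in Section \ref{sec:lower}, each time after an informal outline. Section \ref{sec:open} lists what remains open.

\section{Tables, Rearrangements and Subsums}\label{sec:notation}

A \emph{move of degree $k$} replaces $k$ rows of a table by a compatible table. The ideal $I_n$ is generated in degree at most $k$ exactly when moves of degree at most $k$ connect any two compatible tables. Appending a column of zeros shows that $\phi(G,n)\leq\phi(G,n+1)$. For $n\geq4$ we have $\phi(G,n)\geq2$, since $I_n$ is nonzero and contains no linear forms.

\begin{definition}[{\bf Linked tables}]
Two compatible tables are \emph{linked} at two distinct columns $i,j$ if their restrictions to these two columns have the same multiset of rows.
\end{definition}

The difference of such tables lies in $I_{\{i,j\}}$. The next lemma is the final step of the proof in \cite{MV}.

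\begin{lemma}[\cite{MV}]\label{lem:linked}
Linked tables with $n\geq4$ columns are connected by moves of degree at most $\max(2,\phi(G,n-1))$.
\end{lemma}

\begin{proof}
Replace the columns $i,j$ by their sum. This gives compatible tables with $n-1$ columns, which we connect by moves of degree at most $\phi(G,n-1)$. Each move permutes entries within columns. We lift it by letting each entry of the summed column carry its two summands along. In the end the two tables differ only by a permutation of pairs of entries with equal sums. Each transposition of such pairs is a move of degree two.
\end{proof}

An \emph{array} is any matrix over an abelian group, with no condition on its row sums. To \emph{rearrange} some columns is to permute the entries within each of them. The simplest rearrangement is an \emph{exchange}, in which two rows trade their entries in a given set of columns.

For a sequence $A$ of group elements, $\Sigma(A)$ is the set of sums of its subsequences, including the empty one. The sequence is \emph{zero-sum free} if no nonempty subsequence has sum zero. The \emph{Davenport constant} $D(\Gamma)$ of a finite abelian group $\Gamma$ is one more than the largest length of a zero-sum free sequence in $\Gamma$. We have $D(\Gamma)\leq|\Gamma|$. If the exponent of $\Gamma$ is at most $E$, then
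\begin{equation}\label{eq:dav}
D(\Gamma)\leq E(1+\ln|\Gamma|)
\end{equation}
by a theorem of van Emde Boas and Kruyswijk; see \cite[Theorem 1.1]{AGP}. We need \eqref{eq:dav} only for the bound $Cq\log_2 E$.

\begin{lemma}[cf.~\cite{MV}]\label{lem:swap}
Given two rows of an array over $G$ and a set of columns, there is an exchange in all but at most $D(G)-1$ of these columns that preserves both row sums.
\end{lemma}

\begin{proof}
Take a maximal subset of the columns on which the differences of the two rows add up to zero. The remaining differences are zero-sum free.
\end{proof}

\begin{lemma}\label{lem:subsums}
Let $A$ be a sequence of $k$ nonzero elements of an abelian group of order $m$ and exponent at most $E$.
\begin{enumerate}
\item[(i)] If $A$ is zero-sum free, then $k+1\leq|\Sigma(A)|$ and $k+1\leq 2E^2|\Sigma(A)|^{1/2}$.
\item[(ii)] If $k\geq\min(m,4E^2\sqrt m)$, then $\Sigma(A)$ contains a nonzero subgroup.
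\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $k+1$ initial sums are distinct. For the second bound, select terms one by one, each outside the subgroup generated by those selected before, until they generate $\Gamma=\langle A\rangle$. If $r$ terms are selected, then $|\Sigma(A)|\geq2^r$ and $|\Gamma|\leq E^r$. By \eqref{eq:dav},
$$k+1\leq D(\Gamma)\leq E(1+r\ln E)\leq E^2(r+1)\leq 2E^2\,2^{r/2}.$$

(ii) Let $k\geq m$. The sets of subsums of the initial segments of $A$ cannot grow $m$ times. So one of them is invariant under adding the next term $g$, and then it contains $\langle g\rangle$.

Let $k\geq4E^2\sqrt m$. If some $g$ occurs $E$ times, then $\langle g\rangle\subset\Sigma(A)$. Otherwise $A$ takes $\lambda\geq4E\sqrt m$ distinct values. At least $\lambda(\lambda-2)/2\geq Em$ two-element sets of these values have a nonzero sum, so $E$ of them have the same sum $g\neq0$. They are pairwise disjoint, and again $\langle g\rangle\subset\Sigma(A)$.
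\end{proof}

\section{Stabilization for abelian groups}\label{sec:upper}

\subsection{Idea of the proof}

Let $T_0,T_1$ be compatible. We keep the strategy of \cite{MV}, which is to modify both tables until they agree in two columns. As there, the rare entries are called dots, and the main task is to find two columns that never have dots in the same row. We replace the recursive subdivision of \cite{MV} by two new steps.

\begin{enumerate}
\item[(i)] We set aside a few columns and find a subgroup $H$ with two properties. Errors in the row sums that lie in $H$ can be corrected using only the columns set aside, and every other column is almost constant modulo $H$ (Lemma \ref{lem:reserve}). The exceptional entries are our dots.
\item[(ii)] We group the other columns into pairs, and minimize the number of times that a row has two dots in one pair. Then only a few pairs are affected (Lemma \ref{lem:collisions}).
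\end{enumerate}

Step (ii) rests on exchanges of the following kind.

\begin{example}
Over $\ZZ_7$, with three pairs of columns, the equality $1+2=3$ allows the exchange
$$
\left[\begin{array}{cc|cc|cc}1&5&2&0&0&0\\0&0&0&0&3&4\end{array}\right]
\rightsquigarrow
\left[\begin{array}{cc|cc|cc}0&5&0&0&3&0\\1&0&2&0&0&4\end{array}\right].
$$
The row sums are unchanged, and no row has two nonzero entries in one pair any more.
\end{example}

If no such exchange is available, then parts of rows that do not overlap give disjoint sets of subsums. These sets must fit into $G/H$. A random choice of rows isolates large non-overlapping parts, at the cost of a logarithm.

\subsection{Proof}

We fix an array over $G$ with $d\geq2$ rows and put
$$
\theta=D(G)+\min\big(2q,\ \lceil4E^2\sqrt q\,\rceil\log_2q\big),\qquad
\Lambda=\min\big(1+\ln q,\ 2+\ln(4E^4)\big).
$$

\begin{definition}[{\bf Absorbed subgroup}]
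A set $J$ of columns \emph{absorbs} $\eta\in G$ if the following holds for every rearrangement of $J$ and all distinct rows $y,y'$. Some further rearrangement of $J$ adds $\eta$ to the sum of $y$, subtracts $\eta$ from the sum of $y'$, and preserves all other row sums. We write $H(J)$ for the set of absorbed elements.
\end{definition}

Since these operations can be composed, $H(J)$ is a subgroup. For the same reason, rearranging $J$ can add to the row sums any elements of $H(J)$ whose total is zero. Note that $H(J)$ depends only on the multisets of entries of the columns.

\begin{definition}[{\bf Spread}]
For a column $i$ and a subgroup $H$, let $\eps_i(H)$ be the smallest proportion of entries of the column that lie outside one coset of $H$. Put $\eps_J(H)=\sum_{i\in J}\eps_i(H)$.
\end{definition}

Enlarging $H$ does not increase $\eps_i(H)$, and $\eps_i(H\cap H')\leq\eps_i(H)+\eps_i(H')$.

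\begin{lemma}\label{lem:absorb}
If $\eta\notin H(J)$, then there is a subgroup $H$ with $\eta\notin H$ and $\eps_J(H)<\theta-1$.
\end{lemma}

\begin{proof}
Take a rearrangement of $J$ and rows $y,y'$ for which $\eta$ cannot be transferred. We perform exchanges in $J$ that preserve all row sums. Along the way we maintain a set $F\subset J$ and a subgroup $H$ with
\begin{equation}\label{eq:frozen}
H\subset\Sigma\big((y'_i-y_i)_{i\in F}\big).
\end{equation}
At the start, $F=\emptyset$ and $H=0$. In one step we enlarge $H$ and add $k=\lceil\min(m,4E^2\sqrt m)\rceil$ columns to $F$, where $m=[G:H]>1$. The index at least halves in each step. So before every step we have $|F|+k\leq\theta-D(G)$.

We claim that a step is possible whenever $\eps_J(H)\geq\theta-1$. In that case $H\neq G$. On average, a row differs from $y$ modulo $H$ in at least $\eps_J(H)$ columns of $J$. Hence some row $\rho\neq y$ differs from $y$ modulo $H$ in at least $k+D(G)-1$ columns of $J\setminus F$. If $\rho\neq y'$, we apply Lemma \ref{lem:swap} to $\rho$, $y'$ and these columns. Now $y'_i-y_i\notin H$ for $k$ columns $i\in J\setminus F$, and we add them to $F$. By Lemma \ref{lem:subsums}(ii), the subsums of these $k$ differences in $G/H$ contain a nonzero subgroup $H'/H$. Thus \eqref{eq:frozen} holds for $H'$ and the new $F$.

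The process stops with $\eps_J(H)<\theta-1$. By \eqref{eq:frozen}, every element of $H$ can now be transferred from $y'$ to $y$ by one exchange. Therefore $\eta\notin H$.
\end{proof}

\begin{lemma}\label{lem:reserve}
There is a set $J$ of at most $4\theta\log_2q$ columns such that $\eps_i(H(J))\leq1/4$ for every column $i\notin J$.
\end{lemma}

\begin{proof}
Put $\Phi_J(H)=\eps_J(H)+\theta\log_2|H|$, and let $\Phi(J)$ be its minimum over all subgroups $H$. Taking $H=G$ shows that $0\leq\Phi(J)\leq\theta\log_2q$. Starting from $J=\emptyset$, we add columns $i\notin J$ with $\eps_i(H(J))>1/4$, one at a time, for as long as possible. It suffices to show that each addition raises $\Phi$ by at least $1/4$.

Let $H$ be a subgroup. If $H\subset H(J)$, then $\eps_i(H)>1/4$, and so $\Phi_{J\cup\{i\}}(H)>\Phi(J)+1/4$. Otherwise Lemma \ref{lem:absorb} gives a subgroup $H'\not\supset H$ with $\eps_J(H')<\theta-1$. As $H\cap H'$ has index at least two in $H$,
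$$\Phi(J)\leq\Phi_J(H\cap H')\leq\Phi_J(H)+\eps_J(H')-\theta<\Phi_{J\cup\{i\}}(H)-1.\qedhere$$
\end{proof}

\begin{definition}[{\bf Dots and collisions}]
Consider an array whose columns are grouped into disjoint pairs. Its nonzero entries are called \emph{dots}. A \emph{collision} consists of a row and a pair in which both entries of that row are dots.
\end{definition}

The counting at the end of the next proof uses two known devices. One is the greedy choice of an independent set in a directed graph, familiar from the study of quasi-kernels. The other is sampling at all scales, as in the unique coverage problem \cite{DFHS}.

\begin{lemma}\label{lem:collisions}
Consider an array with $d$ rows over a quotient of $G$, with its columns grouped into pairs. Suppose that every column has at most $d/4$ dots. Then some rearrangement preserves all row sums and leaves at most $8q\Lambda$ pairs containing a collision.
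\end{lemma}

\begin{proof}
Among the rearrangements that preserve the row sums, take one with the fewest collisions. Let $b$ be the number of pairs containing a collision, and assume $b>0$. In each such pair at least $d/2+1$ rows have no dot. Two distinct random rows are both of this kind with probability at least $1/4$. So there are rows $z\neq z'$ and a set $V$ of at least $b/4$ of these pairs such that $z$ and $z'$ have no dots in $V$.

For each $t\in V$ choose a row $r_t$ with a collision in $t$. These rows need not be distinct, but they differ from $z$ and $z'$. Let $a_t$ be the entry of $r_t$ in the first column of $t$. For $x\in V$, let $v_t(x)$ be the sum of the two entries of $r_t$ in $x$. Choose a maximal set $Y_t\subset V\setminus\{t\}$ on which $v_t$ adds up to zero, and put $O_t=V\setminus Y_t$. Then $t\in O_t$, and $v_t$ is zero-sum free on $O_t\setminus\{t\}$. For $t\in P\subset O_t$ define
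$$U_t(P)=a_t+\Sigma\big((v_t(x))_{x\in P\setminus\{t\}}\big).$$
Lemma \ref{lem:subsums}(i) gives
\begin{equation}\label{eq:size}
|P|\leq|U_t(P)|\leq q\qquad\text{and}\qquad|P|\leq2E^2|U_t(P)|^{1/2}.
\end{equation}

\emph{Claim. If $t\in P\subset O_t\setminus O_u$ and $u\in P'\subset O_u\setminus O_t$, then $U_t(P)\cap U_u(P')=\emptyset$.}

We first produce two distinct rows $r,r'$ with the following properties. The row $r$ has the original entries of $r_t$ on $P$ and no dots on $P'$. The row $r'$ has the original entries of $r_u$ on $P'$ and no dots on $P$. Note that $P'\subset Y_t$ and $P\subset Y_u$. Exchange the pairs of $Y_t$ between $r_t$ and $z$. If $r_t=r_u$, take $r=r_t$ and $r'=z$. Otherwise, also exchange the pairs of $Y_u$ between $r_u$ and $z'$, and take $r=r_t$ and $r'=r_u$. These exchanges preserve the row sums and the number of collisions.

Now suppose that
$$a_t+\sum_{x\in Q}v_t(x)=a_u+\sum_{x\in Q'}v_u(x)\qquad\text{with }Q\subset P\setminus\{t\},\ Q'\subset P'\setminus\{u\}.$$
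Between $r$ and $r'$, exchange all pairs in $Q\cup Q'$ and the first columns of $t$ and of $u$. The row sums are preserved. The pairs $t$ and $u$ each lose a collision, and every other pair keeps its number of collisions. This contradicts minimality and proves the claim.

Next, form a directed graph on $V$ with an arc from $t$ to each element of $O_t\setminus\{t\}$. Select a vertex whose out-degree is at least its in-degree, delete it together with all its in- and out-neighbours, and repeat in the remaining graph. When $t$ is selected, at least half of the deleted vertices lie in $O_t$. So the set $\cI$ of selected vertices satisfies
$$t\notin O_u\ \text{ for distinct }t,u\in\cI,\qquad |W|\geq|V|/2\ \text{ for }W=\bigcup_{t\in\cI}O_t.$$

Let $\cF\subset\cI$. For $t\in\cF$, let $P_t$ consist of the elements of $O_t$ that lie in no other $O_u$ with $u\in\cF$. Then $t\in P_t$. By the claim the sets $U_t(P_t)$ are pairwise disjoint, so their sizes add up to at most $q$. From \eqref{eq:size} and the Cauchy--Schwarz inequality,
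\begin{equation}\label{eq:private}
\sum_{t\in\cF}|P_t|\leq\min\big(q,\ q|\cF|,\ 2E^2\sqrt{q|\cF|}\,\big).
\end{equation}
The case $\cF=\cI$ shows that $|\cI|\leq q$.

Finally, let $\cF$ contain each element of $\cI$ independently with probability $p$. For $x\in W$, let $f(x)\geq1$ be the number of $t\in\cI$ with $x\in O_t$. The expected size of $\cF$ is at most $pq$, and the right side of \eqref{eq:private} is concave and nondecreasing in $|\cF|$. Taking expectations gives
$$\sum_{x\in W}f(x)\,p\,(1-p)^{f(x)-1}\leq q\min\big(1,\ qp,\ 2E^2\sqrt p\,\big).$$
Divide by $p$ and integrate over $0<p<1$. Each $x$ contributes exactly $1$ on the left, so
$$|W|\leq q\int_0^1\min\big(1,\ qp,\ 2E^2\sqrt p\,\big)\frac{dp}{p}\leq q\Lambda.$$
Hence $b\leq4|V|\leq8|W|\leq8q\Lambda$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $n\geq n_0=4\theta\log_2q+32q\Lambda+4$. For any compatible tables $T_0,T_1$ with $n$ columns there are tables $T_0',T_1'$ such that consecutive members of the sequence
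$$T_0,\ T_0',\ T_1',\ T_1$$
are linked. Consequently $I_n=\sum_{|S|=2}I_S$ and $\phi(G,n)=\phi(G)$. Moreover, $n_0\leq70q\log_2q$, and $n_0\leq Cq\log_2E$ for an absolute constant $C$.
\end{theorem}

\begin{proof}
We may assume that the tables have $d\geq2$ rows. Take $J$ from Lemma \ref{lem:reserve} and put $H=H(J)$. By compatibility, the same $J$ and $H$ serve both tables. Outside $J$, choose two spare columns and $\lfloor16q\Lambda\rfloor+1$ further disjoint pairs of columns.

In each paired column, one coset of $H$ contains at least $3d/4$ of the entries. Subtract this coset and reduce modulo $H$. The paired columns then form an array over $G/H$ as in Lemma \ref{lem:collisions}, whose dots are the entries outside the dominant cosets. Apply the rearrangement given by that lemma to the original entries, separately for each table. Every row sum changes by an element of $H$. There are more than $16q\Lambda$ pairs, so some pair $\{i,j\}$ now contains no collision in either array.

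The two arrays have the same multiset of dots in column $i$, where dots are taken with their values in $G$. The same is true in column $j$, and no row has dots in both. So we can order the rows of the second array in such a way that the dots of the two arrays in columns $i,j$ coincide. In each of these two columns, the remaining entries lie in one coset of $H$. We permute them in the first array to make the columns $i,j$ agree completely with those of the second. Again the row sums change by elements of $H$.

In both arrays, all row sums now lie in $H$ and their total is zero. Rearranging $J$ turns all rows into flows. This gives tables $T_0',T_1'$ that are linked at $i,j$. The spare columns were left alone, so $T_0,T_0'$ are linked there, and so are $T_1,T_1'$.

It follows that $I_n=\sum_{|S|=2}I_S$. By Lemma \ref{lem:linked}, $\phi(G,n)\leq\max(2,\phi(G,n-1))$ for all $n\geq n_0$. Since $\phi(G,\cdot)$ is nondecreasing and at least $2$ in this range, it is constant there and equal to $\phi(G)$.

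It remains to bound $n_0$. From $\theta\leq3q$ and $\Lambda\leq1+\ln q$ we get
$$n_0\leq(12+32\ln2)\,q\log_2q+32q+4\leq70q\log_2q.$$
If $E>q^{1/8}$, this is at most $560q\log_2E$. If $E\leq q^{1/8}$, then $\theta=O(q^{3/4}\log q)$ by \eqref{eq:dav}, while $\Lambda=O(\log E)$. So $n_0=O(q\log E)$ in this case too.
\end{proof}

\section{New equations on large claw trees}\label{sec:lower}

\subsection{Idea of the construction}

We construct a table that is compatible with exactly one other table, and for which passing to that table changes the row sums over every $S$. Each row has an entry in the first column, called its \emph{colour}, and exactly two further nonzero entries, called \emph{symbols}.

For every two columns $r,s\geq2$ we include a small switch whose symbols lie in $r$ and $s$. All switches with the same $s$ use the same group elements. This is why about $n^2$ switches fit into a group of order $O(n)$. Flipping a switch changes the colours used. A counter, made of $O(\log q)$ doubling steps, can compensate for this change only if no switch or every switch is flipped.

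\subsection{Proof}

Put $L=\lceil2\log_2q\rceil$. Superscripts $i,j$ range over $\{0,1\}$. The construction depends on elements $a_k^i,b_k^j,y_k,w_s$ of $G$. The colours of \emph{level} $k$, for $0\leq k\leq L$, are $X_k^{ij}=a_k^i+b_k^j$. The symbols come in \emph{blocks}. For each $0\leq k<L$ there is a \emph{doubling block}:
\begin{align*}
Y_k^{ij}&=y_k-a_{k+1}^i+b_{k+1}^j-b_k^j&&\text{in column }2,\\
Z_k^{ij}&=-y_k+a_{k+1}^i-a_k^i-b_{k+1}^j&&\text{in column }3,\\
U_k^j&=-y_k-2b_{k+1}^j+b_k^j,\qquad V_k^i=y_k-2a_{k+1}^i+a_k^i&&\text{in column }4.
\end{align*}
The \emph{initial block} consists of $A_0^i=w_0-a_0^i$ in column $2$ and $B_0^j=-w_0-b_0^j$ in column $3$. The initial block and the doubling blocks form the \emph{counter}.

For each $2\leq s\leq n$ there is a \emph{main block}. It consists of $B_s^j=-w_s-b_L^j$ in column $s$, and of $A_s^i=w_s-a_L^i$ in every column $r\neq1,s$.

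For distinct $r,s\in\{2,\dots,n\}$ fix positive integers $\mu_{rs}$ with total $2^L$. This is possible when $4\leq n\leq q$. Consider the following flows, each given by its colour and its two symbols, and each with a coefficient:
\begin{equation}\label{eq:rows}
\begin{array}{l|r}
(X_0^{ij};\,A_0^i,B_0^j)&-(-1)^{i+j}\\[2pt]
(X_k^{ij};\,Y_k^{ij},Z_k^{ij})&2^k(-1)^{i+j}\\[2pt]
(X_{k+1}^{ij};\,Y_k^{ij},U_k^j)\ \text{ and }\ (X_{k+1}^{ij};\,Z_k^{ij},V_k^i)&-2^k(-1)^{i+j}\\[2pt]
(X_L^{ij};\,A_s^i\text{ in column }r,\ B_s^j)&\mu_{rs}(-1)^{i+j}
\end{array}
\end{equation}

\begin{lemma}\label{lem:generic}
If $q$ is large enough and $4\leq n\leq q/200$, the parameters can be chosen so that:
\begin{enumerate}
\item[(a)] the colours are distinct, and the symbols in any one column are distinct and nonzero;
\item[(b)] the sum of a colour and at most one symbol is never zero;
\item[(c)] if a colour and two symbols in different columns have sum zero, then either they form a flow listed in \eqref{eq:rows}, or both symbols belong to main blocks and the colour has level less than $L$.
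\end{enumerate}
\end{lemma}

\begin{proof}
Each requirement says that certain integer linear forms in the parameters do not vanish. We check that each of these forms has a coefficient $\pm1$.

For (a) and (b) this is immediate from the formulas. In (c), it holds for symbols from different blocks, since every block has its own parameter $y_k$ or $w_s$. For two symbols of one block that can occupy different columns, the cases are as follows.
\begin{itemize}
\item $A_s^i+A_s^{i'}$. The parameter $b$ of the colour has coefficient $1$.
\item $A_s^i+B_s^j$. This is the negative of a colour, and adding any other colour leaves a coefficient $\pm1$.
\item $Y_k^{ij}+V_k^{i'}$. Both $b_k^j$ and $b_{k+1}^j$ have coefficient $\pm1$, and a colour affects at most one of them. For $Z_k^{ij}+U_k^{j'}$, use $a_k^i$ and $a_{k+1}^i$.
\item $Y_k^{ij}+Z_k^{i'j'}$. The terms $-a_k^{i'}$ and $-b_k^j$ are both cancelled only by the colour $X_k^{i'j}$. The terms of level $k+1$ then leave a coefficient $\pm1$ unless $(i,j)=(i',j')$.
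\item $Y_k^{ij}+U_k^{j'}$. The term $-a_{k+1}^i$ is cancelled only by a colour $X_{k+1}^{ij''}$. If $j'\neq j$, the term $-b_k^j$ remains. If $j'=j$, the form is $b_{k+1}^{j''}-b_{k+1}^j$. The case $Z_k^{ij}+V_k^{i'}$ is symmetric.
\end{itemize}

Choose all parameters independently and uniformly in $G$, with $R=\lfloor q/80\rfloor$ candidates for the main blocks. Each form vanishes with probability $1/q$. There are $O(L^3)$ forms that involve no candidate, and $O(RL^2)$ forms that involve exactly one. Any two candidates give at most $16$ forms in (a) and $64$ forms in (c), because only colours of level $L$ matter for them.

For each vanishing form, discard one candidate that it involves, or all candidates if it involves none. The expected number of survivors is at least
$$R-40R^2/q-O(L^3)=q/160-O(\log^3q).$$
For large $q$ this exceeds $q/200$. In an outcome with that many survivors, any $n-1$ of them can serve as the main blocks.
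\end{proof}

Fix such parameters. Let $T_0$ consist of the flows in \eqref{eq:rows} with positive coefficient and $T_1$ of those with negative coefficient, with the absolute values as multiplicities. The coefficients add up to zero in total, at each colour, and at each symbol in each column. Hence $T_0$ and $T_1$ are compatible.

\begin{lemma}\label{lem:fiber}
Up to the order of rows, $T_0$ and $T_1$ are the only tables compatible with $T_0$.
\end{lemma}

\begin{proof}
Let $T$ be compatible with $T_0$. Its rows contain two symbols on average, and by (b) each contains at least two. So each contains exactly two. By (c), every row containing a symbol of the counter is listed in \eqref{eq:rows}.

View the listed flows of one block of the counter as edges joining their symbols. They form a cycle along which the signs in \eqref{eq:rows} alternate. For the initial block it has length four. For a doubling block it is
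$$Y^{00},Z^{00},V^0,Z^{01},Y^{01},U^1,Y^{11},Z^{11},V^1,Z^{10},Y^{10},U^0.$$
Every symbol occurs equally often in $T$ and in $T_0$. So on each cycle, the multiplicities in $T$ are those in $T_0$ minus an integer multiple of the signs. Call this integer $t$ for the initial block and $t_k$ for the $k$-th doubling block. Multiplicities are nonnegative, so $t\in\{0,1\}$.

These changes do not alter the number of rows of the counter with a colour of any given level. Thus, as in $T_0$, the counter uses up all colours of level less than $L$. Counting the occurrences of $X_k^{00}$ for $k<L$ now gives $t_0=t$ and $t_k=2t_{k-1}$. So $T$ agrees with $T_t$ on the counter.

The colours left for the other rows are therefore of the form $X_L^{ij}$ with $i+j\equiv t\pmod2$. By (c), these rows are listed in \eqref{eq:rows}. Each is determined by its symbol $A_s^i$ and the column of that symbol. Hence $T=T_t$.
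\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $q_0$ such that $I_n\neq\sum_SI_S$ whenever $q\geq q_0$ and $4\leq n\leq q/200$.
\end{theorem}

\begin{proof}
Grade the polynomial ring by the multisets of entries of the columns. All our ideals are homogeneous. By Lemma \ref{lem:fiber}, the component of $I_n$ in the degree of $T_0$ is spanned by $T_0-T_1$. So it suffices to show that, for every $S$, the tables $T_0$ and $T_1$ have different multisets of row sums over $S$.

Passing to the complement, we may assume $1\notin S$. By (a) and (b), a row has sum $-X_k^{00}$ over $S$ exactly when its colour is $X_k^{00}$ and both its symbols lie in $S$. Let $\kappa$ be the number of the sets $\{2,4\}$ and $\{3,4\}$ that are contained in $S$.

If $\kappa=1$, then $\{2,3\}\not\subset S$. The sum $-X_1^{00}$ then occurs in $T_1$ but not in $T_0$.

If $\kappa\in\{0,2\}$, the sum $-X_L^{00}$ occurs $0$ or $2^L$ times in $T_1$. In $T_0$ it occurs $\sum\mu_{rs}$ times, where the sum is over distinct $r,s\in S$. As $2\leq|S|\leq n-2$, this number lies strictly between $0$ and $2^L$.
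\end{proof}

\begin{remark}
By Lemma \ref{lem:fiber}, the binomial $T_0-T_1$ is a minimal generator of $I_n$. Theorem \ref{thm:lower} does not assert that $\phi(G,n)>\phi(G,n-1)$, since smaller claw trees may already need generators of a higher degree.
\end{remark}

\section{Open questions}\label{sec:open}

For groups of large exponent, a logarithm separates our two bounds on $N(G)$. We expect the lower one to be correct.

\begin{conjecture}
There is an absolute constant $C$ such that $N(G)\leq C|G|$ for all finite abelian groups $G\neq0$.
\end{conjecture}

The Main Theorem proves this with $C$ depending on the exponent. Two steps would have to be sharpened in general. Lemma \ref{lem:reserve} pays for the length of a chain of subgroups, and Lemma \ref{lem:collisions} uses each sampling probability separately.

For the numerical invariant, the threshold might be much smaller than $N(G)$.

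\begin{conjecture}[{\cite[Conjecture 9.3]{Mc}}]
For every $G\neq 0$ and $n\geq3$, one has $\phi(G,n+1)=\max(2,\phi(G,n))$.
\end{conjecture}

By Theorem \ref{thm:upper}, this is equivalent to the single equality
$$\phi\big(G,\lceil70q\log_2q\rceil\big)=\max(2,\phi(G,3)).$$
By Theorem \ref{thm:lower}, a proof would have to bound the degrees of generators that do not come from trees of smaller valency.

\begin{thebibliography}{DFHS}
\footnotesize

\bibitem[AGP]{AGP} W.~R.~Alford, A.~Granville and C.~Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. 139 (1994), 703--722.

\bibitem[CFM]{CFM} M.~Casanellas, J.~Fern\'andez-S\'anchez and M.~Micha{\l}ek, \emph{Low degree equations for phylogenetic group-based models}, Collect. Math. 66 (2015), 203--225; arXiv:1402.6945.

\bibitem[DFHS]{DFHS} E.~D.~Demaine, U.~Feige, M.~Hajiaghayi and M.~R.~Salavatipour, \emph{Combination can be hard: approximability of the unique coverage problem}, SIAM J. Comput. 38 (2008), 1464--1483.

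\bibitem[DBM]{DBM} M.~Donten-Bury and M.~Micha{\l}ek, \emph{Phylogenetic invariants for group-based models}, J. Algebr. Stat. 3 (2012), 44--63; arXiv:1011.3236.

\bibitem[DE]{DE} J.~Draisma and R.~H.~Eggermont, \emph{Finiteness results for Abelian tree models}, J. Eur. Math. Soc. 17 (2015), 711--738.

\bibitem[M13]{Mc} M.~Micha{\l}ek, \emph{Constructive degree bounds for group-based models}, J. Combin. Theory Ser. A 120 (2013), 1672--1694; arXiv:1207.0930.

\bibitem[M17]{Mp} M.~Micha{\l}ek, \emph{Finite phylogenetic complexity of $\ZZ_p$ and invariants for $\ZZ_3$}, European J. Combin. 59 (2017), 169--186; arXiv:1508.04177.

\bibitem[MV17]{MV} M.~Micha{\l}ek and E.~Ventura, \emph{Finite phylogenetic complexity and combinatorics of tables}, Algebra Number Theory 11 (2017), 235--252; arXiv:1606.07263.

\bibitem[MV19]{MVK} M.~Micha{\l}ek and E.~Ventura, \emph{Phylogenetic complexity of the Kimura 3-parameter model}, Adv. Math. 343 (2019), 640--680.

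\bibitem[SS]{SS} B.~Sturmfels and S.~Sullivant, \emph{Toric ideals of phylogenetic invariants}, J. Comput. Biol. 12 (2005), 204--228.

\bibitem[Sul]{Sul} S.~Sullivant, \emph{Toric fiber products}, J. Algebra 316 (2007), 560--577.

\end{thebibliography}
\end{document}
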